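# Four-Fermion Condensates in Expanding Spacetimes: Exact Backreaction and Future-Complete Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four-fermion condensates are usually coupled to gravity through a local effective action, which omits particle production and the memory of the quantum state. We remove this truncation for homogeneous mean fields in a spatially flat FLRW universe, treating Nambu–Jona-Lasinio (NJL) and Bardeen–Cooper–Schrieffer (BCS) channels together. We give the renormalized in-in energy density, pressure, and fermion number for arbitrary time dependence. In an expanding universe, we prove that the fermionic response is one logarithmic operator plus a remainder with exponentially fading memory. We then solve the coupled gap and semiclassical Einstein equations. Take any expanding solution of the local equations that approaches a linearly stable de Sitter point. If the inverse logarithm $\varepsilon$ of the compositeness scale is small enough, a smooth solution of the full nonlocal equations stays within $O(\varepsilon)$ of it for all future times. This solution converges exponentially to a de Sitter saddle that is independent of the fermionic state. No adiabatic condition is needed, and the fermion mass may cross zero.

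## I. Introduction

The semiclassical Einstein equations pose a self-consistency problem. The geometry evolves the quantum state, and the state determines the source of the geometry. Only the ultraviolet part of that source is local. The rest depends on the past, and a cosmological model that discards it needs an estimate of the resulting error.

The problem is acute for NJL and BCS condensates [1,2], because the fermion mass is itself dynamical. These condensates have been studied in curvature expansions and on fixed de Sitter backgrounds [3–5], and have been used in models of bounces and inflation [6]. Alexander, Bernardo, and Yan [7] recently gave a common functional account of the two mechanisms. They derived the local one-loop energy-momentum tensor of a scalar NJL mean field, with explicit coefficients at a constant saddle. They left open the nonlocal and state-dependent terms, pairing in curved spacetime, and the self-consistent evolution of the condensate and the metric.

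Parts of this problem have been treated elsewhere. For one Dirac field with a real Yukawa mass, Baacke and Pätzold [8] and del Rio *et al.* [9] expressed the renormalized source as a finite mode integral. Existence theorems concern mainly free scalar fields. Pinamonti and Siemssen [10] constructed maximal solutions at conformal coupling. Gottschalk and Siemssen [11] obtained smooth solutions at general coupling, which are maximal or global for vacuum-like data. Meda, Pinamonti, and Siemssen [12] isolated a logarithmic operator acting on the highest derivative and inverted it on short intervals. Late-time behavior has been studied for conformal fields or approximate states [13], and at linear order about Minkowski spacetime, where growing modes occur [14,15]. Such modes are commonly removed by reduction of order [16], which changes the equations. We know of no earlier proof that exact solutions of such a nonlinear, nonlocal system follow those of its local truncation for all future times.

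Our main goal is to prove this for four-fermion condensates. We first extend the mode integrals of Refs. [8,9] to noncommuting mass matrices, which include pairing. The two main results come next: a nonlinear bound on the memory of the fermions, uniform in time, and the construction of future-complete solutions with an error bound for the local equations of Ref. [7].

Section II fixes the channels and states. Section III derives the exact source and states the memory bound. Section IV treats the coupled equations, and Sec. V discusses the assumptions. The appendices contain the proofs. The signature is $(-+++)$, and $\hbar=c=1$.

## II. Real-Time Setup for Vacuum and Finite-Density Condensates

We take $ds^2=-dt^2+a^2d\mathbf x^2=a^2(-d\eta^2+d\mathbf x^2)$. Dots and primes denote derivatives with respect to $t$ and $\eta$. We write $H=\dot a/a$, $\mathcal H=a'/a$, and $R=6(\dot H+2H^2)$.

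### A. Channels and the local action

A Hubbard–Stratonovich transformation turns each scalar, pseudoscalar, or spin-zero Cooper channel into a mass term. For $N$ Dirac fields, the Nambu–Gorkov spinor $\Psi=a^{3/2}(\psi,\gamma^5\psi_C)$ then evolves in conformal time with

$$
h_k=k\Gamma+S,\qquad \Gamma=\boldsymbol\alpha\cdot\hat{\mathbf k},\qquad S=aM. \tag{2.1}
$$

The mass $M(t)$ lies in a real vector space $\mathcal V$ of Hermitian matrices, fixed by the channels retained. These matrices are rotation invariant and anticommute with $\Gamma$. The basic example is

$$
M=\beta\otimes\begin{pmatrix}m_{\rm eff}&\Delta\\ \Delta^*&-m_{\rm eff}\end{pmatrix},\qquad m_{\rm eff}=m+\Theta, \tag{2.2}
$$

where $\boldsymbol\alpha,\beta$ are the Dirac matrices, $\Theta$ is the NJL field, and $\Delta$ is the pairing field. In flat spacetime, a chemical potential $\mu$ corresponds to $\Delta\propto e^{-2i\mu t}$.

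We normalize $\operatorname{tr}1=1$ and write $A\cdot B=\operatorname{tr}AB$. The orthogonal projection onto $\mathcal V$ is $\mathcal P$, and $\partial$ denotes the gradient on $\mathcal V$. A rotation can reverse $\Gamma$ while fixing $\mathcal V$. Hence $\mathcal P$ annihilates $\Gamma$ times any product of elements of $\mathcal V$. It also annihilates every matrix that commutes with $\Gamma$. We abbreviate

$$
\kappa=\frac{N}{4\pi^2},\qquad V=\frac{S'}{a^2}=\dot M+HM,\qquad w=\frac{S''}{a^3}=\dot V+2HV. \tag{2.3}
$$

The renormalized local action is

$$
W_{\rm loc}=\int d^4x\sqrt{-g}\left[-U(M)-\frac Z2\operatorname{tr}\Big((\nabla M)^2+\frac R6M^2\Big)+F(M)R+\beta_RR^2\right]. \tag{2.4}
$$

Here $Z>0$ and $\beta_R$ are constants, and $U$ and $F$ are smooth. The potential contains the auxiliary terms $\Theta^2/4\lambda+|\Delta|^2/G_C$ and the cosmological constant, while $F$ contains $1/16\pi G$. This is the action of Ref. [7] with constant $Z$, extended to several channels, and with the conformal coupling separated from $F$. Finite Weyl and Euler terms do not affect the FLRW equations.

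We work at the saddle in $M$ and keep the fermion loop exactly. This is the leading order in $1/N$, and "exact" below always refers to this mean-field theory.

### B. States and their evolution

On the closed time path [17], the fermions enter the saddle equations through the equal-time matrix $X_k$, defined by $\langle[\Psi_{\mathbf k},\Psi^\dagger_{\mathbf k'}]\rangle=X_k\,\delta(\mathbf k-\mathbf k')$. It obeys

$$
X_k'=-i[h_k,X_k]. \tag{2.5}
$$

We consider homogeneous, isotropic states. Their matrices satisfy $-1\le X_k\le1$ and the Nambu–Gorkov reality condition, and form a convex set preserved by Eq. (2.5).

Equation (2.5) has a formal solution whose coefficients are polynomials in $S$ and its derivatives (Appendix A),

$$
X_k\sim\Gamma+\frac Sk+\frac{\Gamma(iS'-S^2)}{2k^2}-\frac{S''+2S^3-i[S,S']}{4k^3}+\cdots. \tag{2.6}
$$

We call a state *regular* if it has this expansion to all orders. This is the mode form of the Hadamard condition; compare Ref. [18]. Since $(\operatorname{tr}h_kX_k)'=S'\cdot X_k$, a regular state has

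$$
\operatorname{tr}h_kX_k=k+\frac{\operatorname{tr}S^2}{2k}-\frac{\operatorname{tr}(S'^2+S^4)}{8k^3}+O(k^{-4}). \tag{2.7}
$$

Regularity involves all derivatives of $S$, so it cannot be imposed from finitely many initial values. Following the idea of Refs. [11,15], we prepare the state during an earlier period in which external sources may act.

An *expanding history* is a pair $(M,H)$ on $t\in\mathbb R$, bounded together with each of its derivatives, such that $H\ge H_->0$. Each such history has a unique incoming vacuum $X_k^{\rm vac}$, which tends to $\Gamma$ in the far past. It is regular, and in de Sitter spacetime it is the Bunch–Davies state. At a fixed time $t_i<0$, with $a(t_i)=1$, we set

$$
X_k(t_i)=(1-\nu_k)X_k^{\rm vac}(t_i)+\nu_kX_k^{\rm in}. \tag{2.8}
$$

Here $X^{\rm in}$ is any homogeneous, isotropic state, and $0\le\nu_k\le1$ decreases faster than every power of $k$. The resulting state is regular. Taking $\nu_k=1$ on a bounded range allows an arbitrary Fermi sea or paired state in that range.

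## III. Exact Energy-Momentum Tensor in a Spatially Flat FLRW Background

### A. Covariant subtraction

We use dimensional regularization, as in Refs. [7,8]. After conformal rescaling, the $d$-dimensional fermion loop depends on $a$ only through $S$. Split its momentum integrals at $k=K$ and use Eqs. (2.6) and (2.7) above $K$. Including the angular measure, the continuation gives

$$
\int_K^\infty k^jdk\to-\frac{K^{j+1}}{j+1}\quad(j=1,3),\qquad \int_K^\infty\frac{dk}k\to\frac1{\bar\epsilon}-\ln\frac{2K}{\mu_0}. \tag{3.1}
$$

Here $1/\bar\epsilon=1/(4-d)+(\ln4\pi-\gamma_{\rm EM})/2$, and $\mu_0=e\,\mu_{\rm DR}$ is the subtraction scale.

The pole corresponds to the Lagrangian $(\kappa/2\bar\epsilon)\operatorname{tr}(S'^2-S^4)$. It is canceled by the matrix form of the heat-kernel counterterm of Ref. [7],

$$
\frac{\kappa}{4\bar\epsilon}\int d^dx\sqrt{-g}\left\{2\operatorname{tr}\Big[(\nabla M)^2+\frac R6M^2+M^4\Big]+\frac{11}{360}E_4-\frac{C^2}{20}\right\}. \tag{3.2}
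$$

We use the $d$-dimensional Weyl tensor, which vanishes here; other continuations shift $\beta_R$. Up to total derivatives and terms of order $(4-d)^2$,

$$
\begin{aligned}
\sqrt{-g}\operatorname{tr}\Big[(\nabla M)^2+\frac R6M^2+M^4\Big]&=-a^{d-4}\operatorname{tr}\Big[S'^2-S^4+(4-d)\Big(\frac{\mathcal H'+\mathcal H^2}3-\frac{\mathcal H^2}2\Big)S^2\Big],\\
\sqrt{-g}\,E_4&=2(4-d)\mathcal H^4 .
\end{aligned}
$$

The finite part of Eq. (3.2) therefore contains the covariant term $-\kappa R\operatorname{tr}M^2/36$, which we include in $F$, and the Lagrangian

$$
L_{\rm an}=\kappa\left[\frac{\ln a}2\operatorname{tr}(S'^2-S^4)+\frac{\mathcal H^2}4\operatorname{tr}S^2+\frac{11}{720}\mathcal H^4\right]. \tag{3.3}
$$

### B. Energy density, pressure, and conservation laws

Let $J=-(-g)^{-1/2}\delta W_\psi/\delta M$ be the fermionic source in the gap equation, where $W_\psi$ is the renormalized fermion loop. Adding the variation of Eq. (3.3) to the mode integral, and setting $K=a\Lambda$, gives

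$$
\frac J\kappa=\lim_{\Lambda\to\infty}\left[-\frac4{a^3}\int_0^{a\Lambda}\!dk\,k^2\,\mathcal PX_k+2\Lambda^2M-\ln\frac{2\Lambda}{\mu_0}\,(w+2\mathcal PM^3)\right]+HV-\frac{H^2}2M. \tag{3.4}
$$

Variation of the lapse adds the canonical energy of Eq. (3.3) to the mode energy:

$$
\begin{aligned}
\frac{\rho_\psi}\kappa={}&\lim_{\Lambda\to\infty}\left[-\frac4{a^4}\int_0^{a\Lambda}\!dk\,k^2\operatorname{tr}h_kX_k+\Lambda^4+\Lambda^2\operatorname{tr}M^2-\frac12\ln\frac{2\Lambda}{\mu_0}\operatorname{tr}(V^2+M^4)\right]\\
&+\frac{H^2}4\operatorname{tr}M^2+\frac{11}{240}H^4 .
\end{aligned} \tag{3.5}
$$

Variation of $\ln a$ at fixed $M$ determines the pressure:

$$
\rho_\psi-3p_\psi=M\cdot J+\kappa\mathcal A,\qquad \mathcal A=\frac12\operatorname{tr}\Big(M^4+\frac R6M^2-\dot M^2\Big)+\frac{11}{60}H^2\Big(\frac R6-H^2\Big). \tag{3.6}
$$

By Eqs. (2.6) and (2.7), the limits exist locally uniformly in time for every regular state on a smooth background, for either sign of $H$. Differentiating Eq. (3.5) at fixed $K$, with $(\operatorname{tr}h_kX_k)'=S'\cdot X_k$, gives

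$$
\frac d{dt}(a^4\rho_\psi)=a^4\,(V\cdot J+\kappa H\mathcal A). \tag{3.7}
$$

This is the covariant identity $\dot\rho_\psi+3H(\rho_\psi+p_\psi)=\dot M\cdot J$.

Let $Q=\operatorname{diag}(1,-1)$ in Nambu–Gorkov space, and suppose that $M_Q=-i[Q,M]$ lies in $\mathcal V$. The renormalized fermion number density is

$$
n_\psi=\kappa\lim_{\Lambda\to\infty}\left[-\frac4{a^3}\int_0^{a\Lambda}\!dk\,k^2\operatorname{tr}QX_k-\ln\frac{2\Lambda}{\mu_0}\,M_Q\cdot V\right]. \tag{3.8}
$$

Equations (2.5) and (3.4) give $d(a^3n_\psi)/dt=a^3M_Q\cdot J$. If $U$ and $F$ respect fermion number, the gap equation below therefore conserves the total charge $a^3(n_\psi+ZM_Q\cdot V)$.

### C. Local limits

Two limits check these formulas. For a slowly varying scalar mass, the second-order adiabatic vacuum has $\operatorname{tr}h_kX_k=\omega-k^2S'^2/8\omega^5$, with $\omega^2=k^2+S^2$. Equation (3.5) then gives, through two derivatives, $\rho_\psi=U_1+\frac12Z_1\dot M^2-6F_1H^2-6H\dot F_1$, where

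$$
U_1=\frac{\kappa M^4}2\Big(\ln\frac{\mu_0}M-\frac14\Big),\qquad F_1=-\frac{\kappa M^2}{12}\Big(\ln\frac{\mu_0}M-\frac56\Big),\qquad Z_1=\kappa\Big(\ln\frac{\mu_0}M-\frac43\Big). \tag{3.9}
$$

The functions $U_1$ and $F_1-\kappa M^2/36$ are the minimally subtracted coefficients of Ref. [7], and $Z_1$ is the finite kinetic coefficient in the same scheme.

For Eq. (2.2) in flat spacetime with $\Delta\propto e^{-2i\mu t}$, the pole is proportional to $4\mu^2|\Delta|^2-(m_{\rm eff}^2+|\Delta|^2)^2$. This reproduces the pole of the BCS grand potential in Ref. [7].

### D. Fading memory

Equation (3.4) depends on the whole past through $X_k$. Our first main result describes this dependence. From here on we set $\mu_0=1$ and define

$$
\mathcal Lw(t)=\ln(1+\partial_t)\,w(t)=\int_0^\infty\frac{d\tau}\tau\,e^{-\tau}\,[w(t)-w(t-\tau)]. \tag{3.10}
$$

*For every expanding history, in the state (2.8),*

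$$
J=\kappa\,(-\mathcal Lw+\mathcal R)\qquad(t\ge0). \tag{3.11}
$$

*The causal functional $\mathcal R$ is defined for all $t$ and for all Lipschitz pairs $(V,H)$ with $H\ge H_-$ and $|V|,|H|,|\dot V|,|\dot H|\le C_0$. For $0<\gamma\le\frac14\min(1,H_-)$ and any two such pairs, with differences denoted by $\delta$,*

$$
|\mathcal R(t)|\le C,\qquad |\delta\mathcal R(t)|\le C\sup_{\tau\ge0}e^{-\gamma\tau}\big(|\delta V|+|\delta H|\big)(t-\tau). \tag{3.12}
$$

*For given channels, $C$ depends only on $H_-$, $C_0$, $\gamma$, and $\nu$. If $V$ and $H$ have $n\ge1$ bounded derivatives, so does $\mathcal R$.*

The proof is in Appendices A and B. The bound is uniform in time and needs no lower bound on the mass. Its right-hand side contains no derivative of $\delta V$, so the highest derivative of the condensate matters only through the fixed operator $\mathcal L$.

## IV. Self-Consistent Evolution with Four-Fermion Terms

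### A. Gap and Einstein equations

The running coefficient $Z-\kappa\ln(\Lambda/\mu_0)$ vanishes at the compositeness, or Landau, scale $\Lambda=\Lambda_L$ [19]. Define

$$
\varepsilon=\frac\kappa Z=\frac1{\ln(\Lambda_L/\mu_0)},\qquad(\hat U,\hat F,\hat\beta)=\frac{(U,F,\beta_R)}Z,\qquad\Phi=\hat F+2\hat\beta R. \tag{4.1}
$$

We hold $\hat U$, $\hat F$, and $\hat\beta$ fixed as $\varepsilon$ varies. The gap equation and the Friedmann constraint are

$$
w=g_0-J/Z,\qquad g_0=-\partial\hat U+R\,\partial\hat F, \tag{4.2}
$$

$$
\mathcal C\equiv\mathcal C_0+\rho_\psi/Z=0,\qquad\mathcal C_0=\tfrac12V\cdot V+\hat U+\hat\beta R^2-6H^2\Phi-6H\dot\Phi. \tag{4.3}
$$

In the trace of the Einstein equations, $w$ and $J$ occur only in the combination $M\cdot(Zw+J)$. Eliminating it with Eq. (4.2) gives

$$
6(\ddot\Phi+3H\dot\Phi)=4\hat U-M\cdot\partial\hat U-(2\hat F-M\cdot\partial\hat F)R+\varepsilon\mathcal A. \tag{4.4}
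$$

This exact equation is local and independent of the state. Equations (3.7), (4.2), and (4.4) imply

$$
\dot{\mathcal C}=-4H\mathcal C, \tag{4.5}
$$

so it suffices to impose the constraint at one time.

We treat two cases.

- **Case I:** $\hat\beta\ne0$ and $\hat F$ is arbitrary. The variables are $u=(M,V,H,\Phi,\dot\Phi)$.
- **Case II:** $\hat\beta=0$ and $\hat F$ is a positive constant. This is Einstein gravity with the conformal coupling generated by the loop. The variables are $u=(M,V,H)$, and Eq. (4.4) is a linear equation for $R$.

With $\dot M=V-HM$ and $\dot H=R/6-2H^2$, both cases take the form

$$
\dot u=f_\varepsilon(u)-\iota J/Z. \tag{4.6}
$$

Here $\iota$ inserts an element of $\mathcal V$ into the $V$ component, and $f_\varepsilon$ is smooth in $(u,\varepsilon)$ for bounded $u$ and small $\varepsilon$. The *local equations*, $\dot u=f_0(u)$ and $\mathcal C_0=0$, are those of the action (2.4) alone.

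### B. Future-complete solutions

Small $\varepsilon$ is a singular limit. By Eq. (3.11), the gap equation is $(1-\varepsilon\mathcal L)w=g_0-\varepsilon\mathcal R$, and the retarded inverse of $1-\varepsilon\mathcal L$ grows at the rate $e^{1/\varepsilon}-1$. A direct iteration therefore loses control on the time scale $e^{-1/\varepsilon}$. Our second main result controls solutions for infinite time.

*In case I or II, let $u_0(t)$, $t\ge0$, solve the local equations with $H>0$. Suppose that it converges to an equilibrium $u_*$ with $H_*>0$, and that all eigenvalues of $Df_0(u_*)$ have negative real part. Fix any state data (2.8). Then there are $\varepsilon_0,C,\gamma>0$ such that, for every $0<\varepsilon<\varepsilon_0$, some expanding history solves the exact equations (2.5) and (4.2)–(4.4) for all $t\ge0$, in the regular state (2.8). For $t\ge0$ it satisfies*

$$
|u-u_0|+e^{\gamma t}|\dot u-\dot u_0|\le C\varepsilon, \tag{4.7}
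$$

$$
|\rho_\psi|+|p_\psi|+|J|\le C\varepsilon Z, \tag{4.8}
$$

$$
|u-u_\infty|\le Ce^{-\gamma t}. \tag{4.9}
$$

*The limit $u_\infty$ is an exact de Sitter solution with a constant condensate in the Bunch–Davies state. It depends only on $u_*$ and the couplings.*

The proof is in Appendices C and D. Since $a$ increases for all $t\ge0$, the spacetime is future geodesically complete. The local source is of order $Z$, so Eq. (4.8) bounds all omitted terms together, including particle production, at relative order $\varepsilon$. Equation (4.7) shows that their effect on $u$ does not accumulate. The initial point $u_0(0)$ may be far from equilibrium.

The construction integrates the runaway mode backward from the future. This is the idea behind Dirac's asymptotic condition for a radiating charge [20], and it has been discussed for linearized semiclassical gravity [14,16]. Here it only selects the history that prepares the state. The equations obeyed for $t\ge0$ are the unmodified causal ones, and the solution is the unique continuation of its past (Appendix D).

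### C. An explicit NJL–BCS model

The stability hypothesis can be checked in the Einstein frame. Where $\Phi_E=\Phi-\operatorname{tr}M^2/12$ is positive, the local equations describe scalars with a positive kinetic metric and the potential

$$
U_E=\Phi_E^{-2}\left[\hat U+\frac{(\Phi-\hat F)^2}{4\hat\beta}\right], \tag{4.10}
$$

with the second term absent in case II. At a nondegenerate local minimum with $U_E>0$, each scalar mode is a damped oscillator. The remaining eigenvalue is $-4H_*$, by Eq. (4.5). Every such minimum therefore satisfies the hypothesis.

For the channels (2.2) with $m=0$, the leading-logarithm four-fermion potential has the form

$$
\hat U=U_0+\tfrac12\big(m_{\rm eff}^2+|\Delta|^2-v^2\big)^2+c\,|\Delta|^2, \tag{4.11}
$$

where $v^2$ and $c$ are fixed by the two renormalized four-fermion couplings. Take case II, with $v,c>0$ and $0<2U_0<v^2(12\hat F-v^2)$. In the region $\operatorname{tr}M^2<12\hat F$, the potential $U_E$ has exactly two minima. Both are nondegenerate and have

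$$
\Delta=0,\qquad m_{\rm eff}^2=v^2-H_*^2,\qquad H_*^2=\frac{2U_0}{12\hat F-v^2}. \tag{4.12}
$$

Its other critical points are the origin and at most one circle with $m_{\rm eff}=0$. Both are unstable in the $m_{\rm eff}$ direction and attract only a set of measure zero.

The constraint gives $6\hat FH^2\ge U_0+\frac12V\cdot V$. Initial data in this region with $H>0$ therefore keep $H>0$, and they also expand in the Einstein frame. The Einstein-frame energy decreases and $U_E$ diverges at the boundary, so each solution approaches the critical set. Section IV B thus applies to *almost all* expanding initial data in the region. These include rotating pair fields with fermion number of order $Z$, and large oscillations of the mass, for which the heat-kernel expansion fails.

## V. Discussion and Conclusion

We obtained the full mean-field source for homogeneous NJL and BCS condensates, bounded its memory, and constructed future-complete solutions of the coupled equations. These solutions give a quantitative meaning to the local equations of Ref. [7], with an error that is uniform in time and does not require slow evolution.

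The results have different ranges of validity. The source (3.4)–(3.6) and the trace equation (4.4) hold for all couplings and all regular states, including during contraction. The memory bound requires expansion. The global construction also requires small $\varepsilon$ and a stable de Sitter endpoint, and it does not cover $\beta_R=0$ with nonconstant $F$. We have not computed $\varepsilon_0$, which depends on the couplings, the reference solution, and the state. The occupation data are held fixed as $\varepsilon\to0$, so a Fermi gas that dominates the expansion is also outside the construction.

We do not claim stability under arbitrary perturbations, which can excite the mode at the Landau scale. Inhomogeneous perturbations, corrections in $1/N$, and global solutions through a bounce remain open. A bounce would need a different memory estimate, because contraction blueshifts the particles produced earlier.

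## Appendix A: Incoming Vacuum, Riccati Equation, and Nonlinear Response

Here we study Eq. (2.5) on $\eta\le0$. Put $\zeta=(1+|\eta|)^{-1}$. Let $\mathfrak B$ be the Banach space of $C^1$ functions $S$ with values in the complexification of $\mathcal V$, with $S(-\infty)=0$ and finite norm $\|S\|=\sup\zeta^{-7/4}|S'|$. Constants are uniform on bounded subsets of $\mathfrak B$, where $|S|\le C\zeta^{3/4}$.

*Incoming vacuum:* For real $S$, let $\mathsf U$ be the unitary propagator of $h_k$. Differentiation shows that

$$
X_k^{\rm vac}(\eta)=\frac{h_k(\eta)}k-\frac1k\int_{-\infty}^\eta d\eta'\,\mathsf U(\eta,\eta')S'(\eta')\mathsf U(\eta,\eta')^\dagger \tag{A.1}
$$

solves Eq. (2.5) and tends to $\Gamma$. It is unique, because the difference of two solutions has constant norm. Uniqueness also gives $(X^{\rm vac}_k)^2=1$, isotropy, and the reality condition. Duhamel's formula gives $|\delta\mathsf U(0,\eta')|\le C\zeta(\eta')^{-1/4}\|\delta S\|$. Since $\zeta^{3/2}$ is integrable,

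$$
|\delta X_k^{\rm vac}(0)|\le C\|\delta S\|/k. \tag{A.2}
$$

*Riccati form:* Let $B$ anticommute with $\Gamma$ and solve

$$
B'=-2ik\Gamma B+2i\Gamma\big(S-\tfrac14BSB\big). \tag{A.3}
$$

Then $T=1-\Gamma B/2$ obeys $iT'=h_kT-T(k\Gamma-S\Gamma B/2)$, and the last factor commutes with $\Gamma$. Hence

$$
X_k=T\Gamma T^{-1}=\big[\Gamma(1-B^2/4)+B\big](1+B^2/4)^{-1} \tag{A.4}
$$

solves Eq. (2.5). Iterating $kB=S-BSB/4+i\Gamma B'/2$ generates the series (2.6).

Suppose that $|S^{(j)}|\le C_j\zeta^{j+1}$ for all $j$. The series truncated at order $k^{-n}$ then solves Eq. (2.5) up to an error $O(k^{-n}\zeta^{n+1})$. By unitarity, it differs from $X_k^{\rm vac}$ by $O(k^{-n})$. The incoming vacuum is therefore regular.

*Large momenta:* Now let $S\in\mathfrak B$ be complex. Define

$$
\mathcal Yf=\int_{-\infty}^\eta d\eta'\,e^{-2ik\Gamma(\eta-\eta')}f(\eta'),\qquad\mathcal Gf=2i\Gamma\,\mathcal Yf=\frac{f-\mathcal Yf'}k, \tag{A.5}
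$$

where the last form follows by parts. With $Y=\mathcal YS'$, Eq. (A.3) becomes

$$
B=B_1-\tfrac14\mathcal G[BSB],\qquad B_1=(S-Y)/k. \tag{A.6}
$$

We have $|B_1|\le C_1\zeta^{3/4}/k$ and $|\mathcal Gf|\le2\int_{-\infty}^\eta|f|$. For $k$ above some $k_0$, the right-hand side is thus a contraction on the set $|B|\le2C_1\zeta^{3/4}/k$. Its fixed point is holomorphic in $S$. For real $S$, it gives the vacuum through Eq. (A.4).

Write $kB=S+D$ and $D=-Y+E$. Then $|D|\le C\zeta^{3/4}$, $|E|\le C\zeta^{5/4}/k$, and

$$
-4kE=\mathcal G[S^3]+\mathcal G[\{S^2,D\}]+\mathcal G[DSD]. \tag{A.7}
$$

Let $L^p$ refer to $k\ge k_0$ at fixed $\eta$. Plancherel's theorem gives $\|Y\|_{L^2}\le C\zeta^{5/4}$, and hence $\|D\|_{L^2}\le C\zeta^{5/4}$. Since $|\mathcal G[S^3]|\le C/k$, Eq. (A.7) gives $\|kE\|_{L^2}\le C$. The Cauchy–Schwarz inequality then gives $\|E\|_{L^1}\le C$.

It follows that $\mathcal G[\{S^2,E\}]$ and $\mathcal G[DSD]$ are bounded in $L^1$. So is $k^{-1}\mathcal Y[(S^3)']$, again by Plancherel and Cauchy–Schwarz. Equation (A.4) gives

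$$
k^2\mathcal P(X_k-B)=-\frac{\mathcal P(S+D)^3}{4k}+O(k^{-3}),
$$

in which the terms containing $D$ are bounded in $L^1$. Adding $k^2\mathcal P(B-B_1)=k\mathcal PE$, we find at $\eta=0$

$$
k^2\mathcal P(X_k-B_1)=-\frac{\mathcal PS^3}{2k}+\frac14\mathcal P\mathcal G[\{S^2,Y\}]+(\text{terms bounded in }L^1). \tag{A.8}
$$

Because $S^2$ commutes with $\Gamma$, the middle term equals

$$
\frac12\int_0^\infty dx\,\sin(2kx)\,\mathcal P\{\Sigma(x),S'(-x)\},\qquad\Sigma(x)=\int_{-x}^0S^2d\eta. \tag{A.9}
$$

Integrating the sine from $k_0$ to $\Lambda$ gives $(\cos2k_0x-\cos2\Lambda x)/2x$, and $|\Sigma|\le Cx$. The $k$ integral of Eq. (A.9) is therefore bounded uniformly in $\Lambda$. It converges by the Riemann–Lebesgue lemma.

*The nonlinear response:* For real $S$, define at $\eta=0$

$$
j[S]=\lim_{\Lambda\to\infty}\left[-4\int_0^\Lambda dk\,k^2\,\mathcal P(X_k^{\rm vac}-B_1)-2\ln(2\Lambda)\,\mathcal PS^3\right]. \tag{A.10}
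$$

The part with $k\ge k_0$, together with the subtraction, is a limit of uniformly bounded holomorphic functions on a ball of $\mathfrak B$. It is thus holomorphic, and Cauchy's estimates bound all its derivatives on any smaller ball. The part with $k<k_0$ is bounded and Lipschitz by Eq. (A.2). Hence $j$ is bounded and Lipschitz on bounded real subsets of $\mathfrak B$.

## Appendix B: Proof of the Memory Bound

Fix $t$ and rescale so that $a(t)=1$ and $\eta(t)=0$. In the first four steps, $a$ is evaluated at $t-\tau$ unless stated otherwise, and $x=\int_0^\tau d\tau'/a$. Since $d(1/a)/dx=H$,

$$
a\le e^{-H_-\tau},\qquad a\le(1+H_-x)^{-1}. \tag{B.1}
$$

For any pair $(V,H)$ as in Sec. III D, define $S$ by $S'=a^2V$ and $S(-\infty)=0$. For an expanding history this equals $aM$, and $|S^{(j)}|\le C_j\zeta^{j+1}$ uniformly in $t$. Denote the supremum in Eq. (3.12) by $\mathsf d$.

*Dependence of $S$ on the history:* Interpolate linearly between two pairs and vary the interpolation parameter. At fixed $\tau$,

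$$
|\delta\ln a|\le\mathsf d\,e^{\gamma\tau}/\gamma,\qquad|\delta x|\le x\,\mathsf d\,e^{\gamma\tau}/\gamma.
$$

At fixed $x$, therefore, $|\delta\tau|\le C\mathsf d\,e^{\gamma\tau}$, because $ax\le1/H_-$. Since $V$ is Lipschitz and $e^{\gamma\tau}\le a^{-1/4}$, we obtain $|\delta(a^2V)|\le C\mathsf d\,a^{7/4}$ at fixed $x$. Thus

$$
\|S\|\le C,\qquad\|\delta S\|\le C\mathsf d. \tag{B.2}
$$

*The linear response:* At $\eta=0$, we have $k\mathcal PB_1=S-\int_0^\infty\cos(2kx)S'(-x)\,dx$. Integration by parts gives

$$
-4\int_0^\Lambda dk\,k^2\,\mathcal PB_1+2\Lambda^2S=\int_0^\infty\frac{dx}x\,(1-\cos2\Lambda x)\,S''(-x). \tag{B.3}
$$

Subtract $\ln(2\Lambda)S''(0)$ and use $\int_0^\infty(1-\cos2\Lambda x)e^{-x}dx/x=\frac12\ln(1+4\Lambda^2)$. For a smooth history, the Riemann–Lebesgue lemma gives the limit $\int_0^\infty[S''(-x)-e^{-x}S''(0)]\,dx/x$.

Now $S''dx=a^2w\,d\tau$, and $x/\tau\to1$ as $\tau\to0$. Changing variables in Eq. (3.4) gives $J^{\rm vac}=\kappa(-\mathcal Lw+\mathcal R_{\rm vac})$ for all $t$, where

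$$
\mathcal R_{\rm vac}=\int_0^\infty d\tau\,q\,w(t-\tau)+j[S]+HV-\frac{H^2}2S(0),\qquad q=\frac{a^2}x-\frac{e^{-\tau}}\tau. \tag{B.4}
$$

This expression also makes sense for Lipschitz pairs. Its last three terms satisfy Eq. (3.12), by Appendix A and Eq. (B.2).

*The kernel $q$:* For $\tau\le1$, write $a=e^{-\tau\bar H}$ and $x=\tau(1+\tau\xi)$, where

$$
\bar H(\tau)=\int_0^1H(t-\theta\tau)\,d\theta,\qquad\xi=\int_0^1\frac{e^{\theta\tau\bar H(\theta\tau)}-1}\tau\,d\theta.
$$

The functions $\bar H$ and $\xi$ are as regular in $(t,\tau)$ as $H$, and are Lipschitz functionals of $H$ in the supremum norm. The kernel $q$ is a smooth function of $(\tau,\bar H,\xi)$, including at $\tau=0$. Using Eq. (B.1) for $\tau\ge1$, we find

$$
|q|+|\partial_\tau q|\le Ce^{-4\gamma\tau},\qquad|\delta q|\le C\mathsf d\,e^{-3\gamma\tau}. \tag{B.5}
$$

In the difference of two integrals $\int q\,w\,d\tau$, the terms containing $\delta q$ or $\delta(HV)$ are therefore $O(\mathsf d)$. The remaining term is

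$$
\int_0^\infty q\,\delta\dot V(t-\tau)\,d\tau=q|_{\tau=0}\,\delta V(t)+\int_0^\infty\partial_\tau q\;\delta V(t-\tau)\,d\tau=O(\mathsf d). \tag{B.6}
$$

This proves Eq. (3.12) for $\mathcal R_{\rm vac}$.

*Higher derivatives:* Suppose that $V,H\in W^{n,\infty}(\mathbb R)$. The first $n$ time derivatives of $q$ are bounded and decay exponentially in $\tau$. In the $n$th derivative of $\int q\,w\,d\tau$, only one term contains $V^{(n+1)}$, and it is integrated by parts as in Eq. (B.6).

For the nonlinear term, keep the normalization of $a$ fixed over nearby observation times $\eta$. Rescaling $k$ turns that term into $a^{-3}\{j[S(\eta+\cdot)]+2\ln a\,\mathcal PS^3\}$, evaluated at $\eta$. The curve $\eta\mapsto S(\eta+\cdot)$ in $\mathfrak B$ has a Lipschitz $(n-1)$th derivative. The holomorphic part of $j$ preserves this property, and the part with $k<k_0$ can be differentiated using the mode equations. Thus $\mathcal R_{\rm vac}\in W^{n,\infty}$.

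*Occupied modes:* Return to $a(t_i)=1$. The state (2.8) adds $\kappa\mathcal R_{\rm exc}$ to $J$, where

$$
\mathcal R_{\rm exc}=-\frac4{a^3}\int_0^\infty dk\,k^2\nu_k\,\mathcal P\big[\mathsf U\,(X_k^{\rm in}-X_k^{\rm vac}(t_i))\,\mathsf U^\dagger\big] \tag{B.7}
$$

and $\mathsf U$ evolves from $t_i$ to $t$ with generator $(k\Gamma+S)/a$. Put $s=t-t_i\ge0$. By Duhamel's formula and Eqs. (A.2) and (B.2), the variations of $\ln a$, $\mathsf U$, and $X_k^{\rm vac}(t_i)$ are at most $C(k^{-1}+k)(1+s)e^{\gamma s}\mathsf d$. Since $a^{-3}\le e^{-3H_-s}$, Eq. (3.12) follows. Each time derivative costs at most one power of $k$ and preserves the factor $a^{-3}$.

Finally, set $\mathcal R=\mathcal R_{\rm vac}+\chi\mathcal R_{\rm exc}$, where $\chi$ is a smooth step from $0$ at $t_i$ to $1$ at $t=0$. This completes the proof of the statement in Sec. III D.

We record one consequence. Let $\varpi(t)=\min(1,e^{-\gamma t})$, so that $\varpi(t-\tau)\le e^{\gamma|\tau|}\varpi(t)$. The functional $\mathcal R_{\rm vac}$ commutes with time translations. Applying Eq. (3.12) to a pair and its translate, and adding the derivative of Eq. (B.7), gives

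$$
|\dot V|+|\dot H|\le C_0\varpi\quad\Longrightarrow\quad|\dot{\mathcal R}|\le C\varpi. \tag{B.8}
$$

## Appendix C: Bounded Inverse of the Logarithmic Operator

*Spectral representation:* Cauchy's formula, applied around the pole at $z=1$ and the negative real axis, gives

$$
\frac1{\ln z}=\frac1{z-1}+\int_0^\infty\frac{dy}{(z+y)(\ln^2y+\pi^2)}. \tag{C.1}
$$

Set $z=(1+s)/\Lambda_L$ with $\Lambda_L=e^{1/\varepsilon}$. For imaginary $s$, this gives $[1-\varepsilon\ln(1+s)]^{-1}=\int_{\mathbb R}\mathsf k(\tau)e^{-s\tau}d\tau$, where

$$
\mathsf k(\tau)=\frac1\varepsilon\begin{cases}\Lambda_L\,e^{(\Lambda_L-1)\tau},&\tau<0,\\[4pt]
-\displaystyle\int_0^\infty\frac{e^{-(1+y)\tau}\,dy}{\ln^2(y/\Lambda_L)+\pi^2},&\tau>0.\end{cases} \tag{C.2}
$$

This kernel is integrable, and its integral is $1$.

Let $\mathcal K$ denote convolution with $\mathsf k$. The Fourier transform gives $(1-\varepsilon\mathcal L)\mathcal Kf=f$ for test functions. Moreover $\mathcal Lf=E_1*\dot f$, where the exponential integral $E_1$ is integrable on $\tau>0$. The identity therefore extends to bounded Lipschitz $f$ by dominated convergence.

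*A small first moment:* For $\gamma\le1/4$ and small $\varepsilon$,

$$
\int_{\mathbb R}|\tau|e^{\gamma|\tau|}|\mathsf k|\,d\tau=\frac1\varepsilon\left[\frac{\Lambda_L}{(\Lambda_L-1-\gamma)^2}+\int_0^\infty\frac{dy}{(1-\gamma+y)^2\,[\ln^2(y/\Lambda_L)+\pi^2]}\right]\le C\varepsilon. \tag{C.3}
$$

Indeed, the range $y<\Lambda_L^{1/2}$ contributes $O(\varepsilon^2)$ to the bracket, since $|\ln(y/\Lambda_L)|\ge1/2\varepsilon$ there. The rest of the bracket is $O(\Lambda_L^{-1/2})$.

Since $\mathsf k$ has unit integral,

$$
\mathcal K-1=\partial_t\mathcal D,\qquad\mathcal Df(t)=-\int_{\mathbb R}d\tau\,\mathsf k(\tau)\int_0^\tau d\tau'\,f(t-\tau'). \tag{C.4}
$$

The operator $\mathcal D$ commutes with $\partial_t$. By Eq. (C.3), it has norm $O(\varepsilon)$ in each of the norms

$$
\|f\|_\infty=\sup|f|,\qquad\|f\|_*=\|f\|_\infty+\|\dot f/\varpi\|_\infty. \tag{C.5}
$$

## Appendix D: Construction of the Global Solution

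Constants in this appendix are independent of $\varepsilon$ unless stated otherwise.

*Reference history:* Extend $u_0$ smoothly to $\mathbb R$, with $u_0=u_*$ for $t\le t_i$ and with $H\ge2H_->0$. Do this for all components except $V$, and define $V=\dot M+HM$. Then $r_0=\dot u_0-f_0(u_0)$ is supported in $[t_i,0]$ and has no $M$ component.

The matrix $A(t)=Df_0(u_0(t))$ equals $Df_0(u_*)$ for $t\le t_i$ and approaches it exponentially in the future. For a sufficiently small $\gamma$, its propagator from $t'$ to $t\ge t'$ is bounded by $Ce^{-2\gamma(t-t')}$, and $|\dot u_0|+|\dot A|\le C\varpi$. The retarded inverse $\mathcal T$ of $\partial_t-A$ is then bounded in both norms (C.5). For the second norm, use $\partial_t\mathcal Tf=\mathcal T(\dot f+\dot A\,\mathcal Tf)$.

One free parameter will enforce the constraint. The gradient of $\mathcal C_0$ does not vanish, since $\partial\mathcal C_0/\partial\dot\Phi=-6H$ in case I and $\partial\mathcal C_0/\partial H=-12\hat FH$ in case II. Choose a solution of $\dot z_1=Az_1$ on $t\ge0$ with $D\mathcal C_0(u_0(0))\,z_1(0)=1$. Extend it to vanish for $t\le t_i$, preserving the linearized relation between $M$ and $V$. Then $r_1=\dot z_1-Az_1$ is supported in $[t_i,0]$ and has no $M$ component, and $z_1=\mathcal Tr_1$.

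*Fixed point:* With $r=r_0+\sigma r_1$, consider the following equation on $\mathbb R$:

$$
\dot u=f_\varepsilon(u)+r+\iota\big[-\varepsilon\mathcal R+(\mathcal K-1)g\big],\qquad g=g_0(u)+r_V-\varepsilon\mathcal R. \tag{D.1}
$$

Its $V$ component is $w=\mathcal Kg$. Put $u=u_0+z$. By Eq. (C.4) and the identity $\mathcal T\partial_t=1+\mathcal TA$, Eq. (D.1) becomes $z=\mathcal F(z)$, where

$$
\mathcal F(z)=\sigma z_1+\mathcal T\big[f_\varepsilon(u_0+z)-f_0(u_0)-Az-\varepsilon\iota\mathcal R\big]+(1+\mathcal TA)\,\iota\,\mathcal Dg. \tag{D.2}
$$

Let $|\sigma|\le1$ and $\|z\|_*\le\varrho\le\min(1,H_-)$. Equations (3.12) and (B.8) give $\|\mathcal R\|_*+\|g\|_*\le C$. They also show that $\mathcal R$ and $g$ are Lipschitz functions of $z$ in the supremum norm. Taylor's theorem and the bound on $\mathcal D$ then give

$$
\|\mathcal F(z)-\sigma z_1\|_*\le C\big(\|z\|_*^2+\varepsilon\big),\qquad\|\mathcal F(z)-\mathcal F(\tilde z)\|_\infty\le C(\varrho+\varepsilon)\,\|z-\tilde z\|_\infty. \tag{D.3}
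$$

The ball $\|z\|_*\le\varrho$ is complete in the supremum metric. Choose $\varrho$ small, and then take $\varepsilon$ and $|\sigma|$ small. The map $\mathcal F$ is a contraction of this ball. Its fixed point is continuous in $\sigma$ in the supremum norm and satisfies

$$
\|z\|_*\le C(\varepsilon+|\sigma|),\qquad\|z-\sigma z_1\|_*\le C(\varepsilon+\sigma^2). \tag{D.4}
$$

*Smoothness and the exact equations:* If $u\in W^{n,\infty}$, so is the right-hand side of Eq. (D.1), by Sec. III D and the integrability of $\mathsf k$. By induction, every derivative of $u$ is bounded. These bounds may depend on $\varepsilon$ but are uniform in $\sigma$. Interpolation then shows that every derivative depends continuously on $\sigma$.

The $M$ component of Eq. (D.1) is $\dot M=V-HM$ on all of $\mathbb R$. Thus $u$ defines an expanding history, and its state is regular. Applying $1-\varepsilon\mathcal L$ to $w=\mathcal Kg$ and using Eq. (3.11), we obtain Eq. (4.6) for $t\ge0$.

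*The constraint:* We have $\varepsilon\mathcal Lw=w-g=\mathcal D\dot g$, and hence

$$
|\mathcal Lw|\le C\varpi. \tag{D.5}
$$

Therefore $|J^{\rm vac}|\le C\kappa$ for all $t$, and $|J|\le C\kappa$ for $t\ge0$.

For fixed $\varepsilon$, the vacuum energy density is bounded in time, because the expansion in Appendix A is uniform. Thus $a^4\rho_\psi^{\rm vac}\to0$ in the far past, and Eq. (3.7) gives

$$
\rho_\psi^{\rm vac}(t)=a^{-4}\int_{-\infty}^tdt'\,a^4\big(V\cdot J^{\rm vac}+\kappa H\mathcal A\big). \tag{D.6}
$$

In this formula $\mathcal A$ is evaluated with $R=6(\dot H+2H^2)$, so it is bounded uniformly in $\varepsilon$. The integral (D.6) is therefore $O(\kappa)$. The occupied modes add $O(\kappa a^{-3})$ for $t\ge0$. Both contributions are continuous in $\sigma$.

Equation (D.4) now gives

$$
\mathcal C(0)=\sigma+O(\varepsilon+\sigma^2). \tag{D.7}
$$

For a large fixed $C_2$ and small $\varepsilon$, this has opposite signs at $\sigma=\pm C_2\varepsilon$. It vanishes at some intermediate value, and Eq. (4.5) then enforces the constraint for all $t\ge0$. At this value of $\sigma$, Eq. (D.4) gives Eq. (4.7). The bounds on $J$ and $\rho_\psi$, together with Eq. (3.6), give Eq. (4.8).

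*Late times:* The bound $|\dot u|\le C\varpi$ gives Eq. (4.9). By Eq. (3.12), $\mathcal R_{\rm vac}$ tends to its value on the constant history $u_\infty$. Both $\mathcal Lw$ and the contribution of the occupied modes tend to zero. Hence

$$
f_\varepsilon(u_\infty)=\varepsilon\,\iota\,\mathcal R_{\rm vac}[u_\infty]. \tag{D.8}
$$

Equation (D.6) shows that the constraint also passes to the limit. Thus $u_\infty$ is an exact de Sitter solution in the incoming vacuum. Since $Df_0(u_*)$ is invertible and $\mathcal R_{\rm vac}$ is Lipschitz, Eq. (D.8) has only one solution in a fixed neighborhood of $u_*$ for small $\varepsilon$. The limit is therefore independent of $u_0$ and of the state.

*Causal uniqueness:* Suppose that a second expanding history agrees with $u$ for $t\le t_0$, where $t_0\ge0$, and solves the same equations afterward with the same state data. Then $(1-\varepsilon\mathcal L)\delta w=\delta g_0-\varepsilon\,\delta\mathcal R$, and both sides vanish before $t_0$.

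By Eq. (C.1), the retarded inverse of $1-\varepsilon\mathcal L$ has the kernel $\mathsf k(\tau)-\varepsilon^{-1}\Lambda_Le^{(\Lambda_L-1)\tau}$ on $\tau>0$. As in Ref. [12], this kernel is locally integrable. Together with Eq. (3.12), it gives

$$
|\delta\dot u(t)|\le C_\varepsilon\sup_{t_0\le t'\le t}|\delta u(t')|
$$

for $t$ near $t_0$. Grönwall's inequality gives $\delta u=0$ there, and continuation extends this to all later times.
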